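\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}

\title[Derivation of Enskog equations]
{Derivation of Enskog equations from reversible deterministic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equations of Enskog type, in which the colliding particles are a fixed distance apart, are known to be kinetic limits of stochastic particle systems. Here we derive the Boltzmann--Enskog equation from a deterministic and time-reversible dynamics of identical particles, and its symmetrized version from a Newtonian dynamics with a pair interaction. Both limits hold for all times and for all data with finite mass, second moments and entropy. We also prove that the Boltzmann--Enskog equation itself cannot be obtained from independent particles by a dynamics preserving the phase volume.
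\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the microscopic origin of the Enskog equations
\begin{equation}\label{eq:enskog}
\begin{split}
(\partial_t+v\cdot\nabla_x)f(t,x,v)&=\int_{\R^3\times S^2}dv_1\,d\omega\;b\big((v-v_1)\cdot\omega\big)\\
&\hspace{-14mm}\times\Big\{f(t,x,v')f(t,x-a\omega,v_1')-f(t,x,v)f(t,x+a\omega,v_1)\Big\}.
\end{split}
\end{equation}
Here $f$ is the probability density of a particle with position $x\in\R^3$ and velocity $v\in\R^3$, the constant $a>0$ is the diameter of the particles, and
\begin{equation}\label{eq:coll}
v'=v-\omega[\omega\cdot(v-v_1)],\qquad v_1'=v_1+\omega[\omega\cdot(v-v_1)].
\end{equation}
We consider two kernels, with an arbitrary $\lambda>0$. The choice $b(s)=\lambda\max(s,0)$ gives the \emph{Boltzmann--Enskog equation}. The choice $b(s)=\lambda|s|$, which also lets two overlapping spheres collide as they separate, gives the \emph{symmetrized Enskog equation}. For their mathematical theory see \cite{Ark,AC89,AC90,Pol,Pul}.

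For $a=0$ both reduce to the Boltzmann equation for hard spheres. Lanford \cite{Lan} derived that equation from the hard-sphere dynamics for short times. Deng, Hani and Ma \cite{DHM} extended the derivation to any time interval on which the limiting solution is regular, and short-range potentials have since been treated in \cite{DJW,OAI}. In these results the range of the interaction tends to zero, so the displacement $a\omega$ is lost in the limit.

Much less is known at fixed $a$. The derivations of Enskog equations from hard spheres rest on closure assumptions; see \cite{Chen} for a recent one. The empirical measure of $N$ hard spheres solves the Boltzmann--Enskog equation with $\lambda=Na^2$ \cite{Bog,PST}, but this identity at finite $N$ does not produce a limiting density. Kinetic limits with delocalized collisions have been proved for \emph{stochastic} systems, in which the particles toss coins to decide whether they collide \cite{Cer,LP,FRS}. The closest result is that of Rezakhanlou \cite{Rez}, who obtained the Enskog equation in this way. The question whether an equation of Enskog type can be derived from a deterministic dynamics is raised by Pulvirenti, Simonella and Trushechkin in the introduction of \cite{PST}. To our knowledge it has remained open.

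We answer this question. To keep the collision rate finite as $N\to\infty$ at fixed $a$, only a fraction of order $1/N$ of the encounters should lead to a collision. We therefore replace the sphere $|x_i-x_j|=a$ by a sieve of small mirrors, nearly tangent to it and of total area of order $1/N$. Two particles interact when their relative position hits a mirror. The sieve is the same for all pairs and does not change in time, and the particles have no internal variables. Starting from independent particles, we prove the following.
\begin{enumerate}
\item With ordinary mirrors the system is a Hamiltonian billiard. Its empirical measure converges to the solution of the symmetrized Enskog equation (Theorem \ref{th:main}, Case I). There is also one sequence of smooth pair potentials for which Newton's equations have this limit for all data of bounded variation and finite second moment (Corollary \ref{cor:smooth}).
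\item With half-silvered mirrors the dynamics is still deterministic and reversible, and it conserves momentum and energy. Its limit is the Boltzmann--Enskog equation (Theorem \ref{th:main}, Case II).
\item The second dynamics does not preserve the phase volume, and this is unavoidable. No volume-preserving dynamics with bounded second moments per particle has the Boltzmann--Enskog equation as its limit (Theorem \ref{th:nogo}).
\end{enumerate}
The convergence holds on every time interval. We assume no smallness, and no regularity of the limiting solution.

These are not statements about ordinary hard spheres at positive density. The interaction is designed for the purpose, depends on $N$ and is not radial. The sieve is drawn at random and then frozen, and the theorem holds for almost every draw. The number of mirrors is much larger than $N$, although a power of $N$ suffices for bounded data.

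The proof compares the dynamics with a Markov process. The idea comes from the Lorentz gas, where it is due to Gallavotti \cite{Gal} (see also \cite{Spo}, and \cite{BBS} for a fixed configuration of scatterers). In our setting $N^2$ strongly dependent relative positions explore the same scatterers. We show that, with high probability, no mirror is met twice during the whole evolution. We then prove the kinetic limit of the Markov process, in the spirit of \cite{Rez}, by a geometric count of the encounters.

The plan is the following. In Section \ref{sec:system} we define the particle systems and compare them with the Markov process. In Section \ref{sec:markov} we prove uniqueness for \eqref{eq:enskog} and the convergence of that process. Section \ref{sec:main} contains the main results and their proofs.

\section{Particle system and Markov process}\label{sec:system}

We write $z=(x,v)$, $\bz=(z_1,\dots,z_N)$, $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$ and $\hat x=x/|x|$. The letter $C$ denotes constants depending only on $a$ and $\lambda$; any further dependence is shown by subscripts. Throughout, $N$ is large and $0<\delta\le N^{-3}$.

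\subsection{Mirrors}

A \emph{mirror} is a triple $\zeta=(y,n,\theta)$, where $y\in\R^3$ and $n,\theta$ are orthogonal unit vectors. Its disc is
$$D_\zeta=\{y+u\;|\;u\cdot n=0,\ |u|\le\delta\}.$$
Let $\xi$ be a finite set of mirrors. The particles move freely until $x_{ij}\in D_\zeta$ for some ordered pair $(i,j)$ and some $\zeta\in\xi$. We then say that $(i,j)$ \emph{hits} $\zeta$ at the \emph{point} $x_{ij}$. At a hit, $v_i+v_j$ is unchanged and $g=v_{ij}$ is replaced by $S_\zeta g$. We use two laws $S_\zeta$.

\medskip
\noindent\textbf{Case I} (ordinary mirrors). Here $S_\zeta g=g-2(g\cdot n)n$. This is the billiard whose pair potential is infinite on the discs $\pm D_\zeta$ and zero elsewhere.

\medskip
\noindent\textbf{Case II} (half-silvered mirrors). Let $m$ be the least even integer with $m\ge\pi/\delta$. Divide the velocities into $m$ equal sectors according to their azimuth $\phi$ around $n$, measured from $\theta$. The position of $g$ within its sector is the fractional part $q\in[0,1)$ of $m\phi/2\pi$.
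\begin{itemize}
\item If $g\cdot n<0$ and $q<\frac12$, then $S_\zeta g=g-2(g\cdot n)n$.
\item If $g\cdot n<0$ and $q\ge\frac12$, then $g$ is rotated around $n$, within its sector, so that $q$ becomes $2q-1$.
\item If $g\cdot n>0$, then $g$ is rotated around $n$, within its sector, so that $q$ becomes $(1+q)/2$.
\end{itemize}
The three images are $\{g\cdot n>0,\,q<\frac12\}$, $\{g\cdot n<0\}$ and $\{g\cdot n>0,\,q\ge\frac12\}$. Hence $S_\zeta$ is a bijection, up to null sets. Since $m$ is even, $g$ and $-g$ have the same $q$, and it follows in each of the three cases that $S_\zeta(-S_\zeta g)=-g$.

\medskip
A hit at which the specular law applies is called a \emph{reflection}. Any other hit is a \emph{passage}, and it turns $g$ by an angle at most $\delta$. In both cases the dynamics conserves momentum and kinetic energy. It is invariant under translations, Galilean boosts, relabelling of the particles and time reversal.

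A trajectory is \emph{regular} on $[0,T]$ if it has finitely many hits, at distinct positive times, each in the interior of the disc and with $g$ neither orthogonal nor parallel to $n$. Only regular trajectories will be used. Their overwhelming probability is part of our conclusions.

\subsection{The sieve and the Markov process}

Set $\lambda_0=\lambda/(2a^2)$ in Case I and $\lambda_0=\lambda/a^2$ in Case II. The \emph{sieve} $\xi$ consists of a Poisson number of independent mirrors, with mean $4a^2\lambda_0/(N\delta^2)$. Each center $y$ is uniform in the shell $a\le|y|\le a+1/N$, the normal $n$ is uniform in the cap $|n-\hat y|\le N^{-2}$, and $\theta$ is uniform on the circle orthogonal to $n$. Thus $\xi$ is a Poisson process. We write its intensity as $\nu(d\zeta)=\rho(y,n)\,dy\,dn\,d\theta$, with $d\theta$ normalized.

In the associated \emph{Markov process} the mirrors are created when they are hit, and then forgotten. The particles move freely, and each ordered pair $(i,j)$ hits the mirror $(x_{ij}-u,n,\theta)$ at the rate
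\begin{equation}\label{eq:rate}
\rho(x_{ij}-u,n)\,|v_{ij}\cdot n|\,du\,dn\,d\theta,\qquad u\cdot n=0,\quad|u|\le\delta .
\end{equation}
Let $R(\bz)$ be the total rate. In Case II the variable $q$ is uniform. So a hit with $g\cdot n<0$ is a reflection with probability $\frac12$, and the law of the angle of a passage depends only on the sign of $g\cdot n$.

By rotation invariance we may define
$$\kappa(x,n)=\int_{u\cdot n=0,\,|u|\le\delta}\rho(x-u,n)\,du,\qquad\chi(|x|)=\int_{S^2}\kappa(x,n)\,dn .$$
We have $\rho\le CN^4\delta^{-2}$ and $4\pi\int\chi(r)r^2dr=4\pi a^2\lambda_0/N$. Therefore
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa(x,n)=0\quad\text{unless}\quad\big||x|-a\big|\le2/N\ \text{ and }\ |n-\hat x|\le2N^{-2},\\
\kappa\le CN^4,\qquad\chi\le C,\qquad N\int_0^\infty\chi(r)\,dr=\lambda_0+O(1/N).
\end{gathered}
\end{equation}

We need one more property of the rates. A \emph{slab} of width $\alpha$ is the region between two parallel planes at distance $\alpha$. The map $n\mapsto(g-2(g\cdot n)n)/|g|$ sends $|g\cdot n|\,dn$ to $|g|/2$ times the surface measure of $S^2$. The unit vectors $e$ with $|g|e$ in a slab of width $\alpha$ cover an area at most $2\pi\alpha/|g|$. Hence, for a given pair and a given slab of width $\alpha$,
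\begin{equation}\label{eq:slab}
\text{the rate of reflections with $S_\zeta g$ in the slab is at most }CN^4\alpha .
\end{equation}

\subsection{Recollisions}

Let $B$ be a measurable set of trajectories on $[0,T]$, and let the initial configuration be random. We denote by $P_\xi(B)$ the probability that the deterministic trajectory in the sieve $\xi$ is regular and belongs to $B$. We denote by $\widetilde P(B)$ the probability of $B$ for the Markov process.

\begin{proposition}\label{prop:compare}
There is an absolute constant $A\ge3$ with the following property. Let $M\ge\max(N,T)$ and $\delta\le M^{-A}$. Suppose that the particles are initially independent, with a common density bounded by $2M$ and supported in $|z|\le M$. Then, for every $B$,
$$\E_\xi\big|P_\xi(B)-\widetilde P(B)\big|^2\le CM^{-2}.$$
\end{proposition}

\begin{proof}
We treat together a system of $N'=N$ particles and one of $N'=2N$ particles. The latter consists of two groups of $N$, with independent initial data. Only pairs within a group interact, and both groups see the same sieve. Its Markov process is a pair of independent copies of the original one. Below, ``pair'' means interacting pair. We may assume that $M$ is large.

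\smallskip
\emph{Step 1: comparison on clean histories.}
A \emph{history} is the list of the times, pairs and mirrors $\zeta_1,\dots,\zeta_h$ of the hits in $[0,T]$. Call it \emph{clean} if each disc $D_{\zeta_l}$ is met by the relative positions only once in $[0,T]$, namely at its own hit. Let $\mathcal U$ be the set of all mirrors whose disc is met by some relative position during $[0,T]$. Almost every clean history of the Markov process is a regular trajectory of the deterministic dynamics in the sieve $\{\zeta_1,\dots,\zeta_h\}$. It remains so if we add mirrors outside $\mathcal U$.

Fix the initial configuration and the sequence of pairs. By the multivariate Mecke formula for Poisson processes \cite[Chapter 4]{LaPe}, the deterministic dynamics follows a given clean history with probability
$$\nu(d\zeta_1)\cdots\nu(d\zeta_h)\,e^{-\nu(\mathcal U)}.$$
Given the earlier hits, the center of the $l$-th mirror is $y=x_{ij}(t_l)-u_l$, so that $dy=|v_{ij}\cdot n|\,dt_l\,du_l$. This change of variables is one-to-one on clean histories, because the mirrors determine the trajectory. It turns the product of the $\nu(d\zeta_l)$ into the product of the rates \eqref{eq:rate}. The same change of variables, now possibly many-to-one, gives $\nu(\mathcal U)\le\int_0^TR(\bz(s))\,ds$.

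The Markov process gives the history the product of the rates times $\exp(-\int_0^TR\,ds)$. Hence the deterministic law, averaged over $\xi$, dominates the Markov law on clean histories. Both are probability measures, once non-regular trajectories are sent to a cemetery state. So they differ on any event by at most $\widetilde P(\text{not clean})$. We shall prove that
\begin{equation}\label{eq:clean}
\widetilde P(\text{not clean})\le CM^{-2}.
\end{equation}
For $N'=N$ and $N'=2N$ this gives, respectively, $\E_\xi P_\xi(B)=\widetilde P(B)+O(M^{-2})$ and $\E_\xi P_\xi(B)^2=\widetilde P(B)^2+O(M^{-2})$. The proposition follows.

\smallskip
\emph{Step 2: accidents.}
From now on we work with the Markov process. We write $X\lesssim Y$ if $X\le CM^{k}Y$ with an absolute exponent $k$ that does not depend on $A$. Put $\sigma=\delta^{1/5}$. The constant $A$ is chosen at the end, so that $\sigma$ is much smaller than all the negative powers of $M$ that occur. By conservation of energy the speeds are at most $CM^2$, and $R\le CM^4$.

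A \emph{flight} $F$ is an ordered pair $(k,l)$ together with a starting time $u$, which is either $0$ or the time of a reflection involving $k$ or $l$. It lasts until the next such reflection, or until $T$. Set
$$x_F=x_{kl}(u),\qquad g_F=v_{kl}(u+),\qquad\ell_F=x_F+\R\,g_F .$$
The flight of $(l,k)$ starting at $u$ is called \emph{opposite} to $F$. As long as there have been at most $M^7$ hits, the passages have little effect. During $F$,
\begin{equation}\label{eq:drift}
|v_{kl}(s)-g_F|+|x_{kl}(s)-x_F-(s-u)g_F|\lesssim\delta .
\end{equation}

Let $\mathcal Z$ be the set of nonzero $\bc\in\mathbb Z^{N'}$ with $\sum|c_i|\le8$. Write $\bc\cdot\mathbf v=\sum c_iv_i$ and $\bc\cdot\mathbf x=\sum c_ix_i$. We define five \emph{accidents}.
\begin{itemize}
\item[(A0)] The $M^7$-th hit occurs (we round $M^7$ down to an integer).
\item[(A1)] $|\bc\cdot\mathbf v|<\sigma$ for some $\bc\in\mathcal Z$, at time $0$ or just after a reflection of a pair $(i,j)$ with $c_i\ne c_j$.
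\item[(A2)] At time $0$ or at a hit, $|\bc\cdot\mathbf x-p|<\sigma^2$, where $\bc\in\mathcal Z$ and $p$ is $0$ or the point of an earlier hit. Or else a hit has $|g\cdot n|<\sigma^2$.
\item[(A3)] A flight $F$ starts at a time $u$, and
$$|g_F\wedge g_{F'}|<\sigma^3\qquad\text{or}\qquad|(x_F-p)\wedge g_F|<\sigma^3 .$$
Here $F'$ is any flight started not later than $u$, other than $F$ and its opposite. The point $p$ is $0$ or the point of a hit at a time $\le u$. The hit at time $u$ is left out if it is made by the ordered pair of $F$.
\item[(A4)] A pair $(i,j)$ hits at a time $t$ and at a point within $\sigma^4$ of $\ell_F$. Here $F$ is any flight started before $t$, other than the flight of $(i,j)$ in progress just before $t$ and its opposite.
\end{itemize}

We claim that a history without accidents is clean. Consider a hit of $(i,j)$ at time $t$ and point $p$, with disc $D$, normal $n$ and incoming relative velocity $g$. Suppose that a relative position belongs to $D$ at a time $s$, during a flight $F$ started at $u$. By \eqref{eq:drift},
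\begin{equation}\label{eq:near}
\operatorname{dist}(p,\ell_F)\lesssim\delta=\sigma^5 .
\end{equation}
First let $F$ be a flight of $(i,j)$ whose closed time interval contains $t$. During $F$, the derivative of $(x_{ij}-p)\cdot n$ differs from one of the constants $\pm g\cdot n$ by $\lesssim\delta$. Since $|g\cdot n|\ge\sigma^2$, this function vanishes only at $t$. So $s=t$, and we have found the hit itself.

Now let $F$ be any other flight. If $u\ge t$, the absence of (A3) gives $\operatorname{dist}(p,\ell_F)\ge\sigma^3/|g_F|$, which contradicts \eqref{eq:near}. If $u<t$, the absence of (A4) contradicts \eqref{eq:near}, unless $F$ is opposite to the flight of $(i,j)$ in progress. In that case $p$ is within $\lesssim\delta$ of both $\ell_F$ and $-\ell_F$. But these parallel lines are at distance at least $2\sigma^3/|g_F|$, by the absence of (A3) for the point $0$. The claim is proved.

\smallskip
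\emph{Step 3: probability of the accidents.}
The expected number of hits is at most $CM^5$, so (A0) has probability at most $CM^{-2}$. For each of the other accidents, we bound the probability that it occurs at a time up to which, inclusively, no accident with a smaller number has occurred. The numbers of pairs, flights, hits and vectors $\bc$ involved are then $\lesssim1$.

We use two facts. The probability that a hit of a specified kind occurs is at most the expected time integral of its rate. And initially, given the other particles, the probability that $v_k$ lies in a slab of width $\alpha$ (which may depend on $x_k$) is $\lesssim\alpha$; the same holds for $x_k$.

At a reflection of $(i,j)$, write the outgoing velocities as $V\pm w$. The vector $V=(v_i+v_j)/2$ is known beforehand, and $2w$ is the outgoing relative velocity, to which \eqref{eq:slab} applies.

(A1). After the reflection, $\bc\cdot\mathbf v$ is $(c_i-c_j)w$ plus a known vector. So the accident confines $w$ to a slab of width $2\sigma$. At time $0$ it confines some $v_k$ to such a slab. Its probability is $\lesssim\sigma$. Reflections with $c_i=c_j$ do not change $\bc\cdot\mathbf v$, and all the passages together change it by $\lesssim\delta$. Thus, before (A0) and (A1),
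\begin{equation}\label{eq:speed}
|\bc\cdot\mathbf v(s)|\ge\sigma/2\qquad\text{for all }\bc\in\mathcal Z .
\end{equation}

(A2). The path $\bc\cdot\mathbf x(s)$ has $\lesssim1$ straight pieces. By \eqref{eq:speed}, each spends a time at most $4\sigma$ in any ball of radius $\sigma^2$. Since $R\lesssim1$, a hit at one of these times has probability $\lesssim\sigma$. The condition at time $0$ has probability $\lesssim\sigma^2$, and the hits with $|g\cdot n|<\sigma^2$ have rate $\lesssim\sigma^2$.

(A3). Let $F$ start at a reflection of $(i,j)$. Up to known vectors, $g_F=\eta w$ and $g_{F'}=\eta'w$, with integers $1\le|\eta|\le2$ and $|\eta'|\le2$. Here $\eta'=0$ exactly when $F'$ started earlier. Hence
$$g_F\wedge g_{F'}=w\wedge G+\text{a known vector},\qquad G=\eta g_{F'}-\eta'g_F,$$
and $G$ does not depend on $w$. If $\eta'=0$, then $|G|\ge\sigma/2$ by \eqref{eq:speed} at the start of $F'$. If $\eta'\neq0$, the two flights start together and belong to different unordered pairs. Then $G=\bc\cdot\mathbf v(u-)$ for some $\bc\in\mathcal Z$, and again $|G|\ge\sigma/2$.

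The second expression in (A3) has the same form, with $G=-\eta(x_F-p)$. Here $|G|\ge\sigma^2$ by the absence of (A2). Indeed, if $p$ is the point $x_{ij}(u)$ of the present hit, then $x_F-p=\bc\cdot\mathbf x(u)$ with $\bc\in\mathcal Z$.

Taking the component along a unit vector orthogonal to $G$, we see that the accident confines $w$ to a known slab of width $2\sigma^3/|G|\le2\sigma$. At time $0$ the same argument applies with $v_k$ in place of $w$, where $k$ is a particle of $F$, chosen outside $F'$ for the first expression. So the probability is $\lesssim\sigma$.

(A4). Let $F'$ be the flight of $(i,j)$ in progress. We have $|g_F\wedge g_{F'}|\ge\sigma^3$. So the projection of $x_{F'}+sg_{F'}$ on the plane orthogonal to $g_F$ moves with speed at least $\sigma^3/|g_F|$. By \eqref{eq:drift}, during $F'$ the point $x_{ij}$ spends a time $\lesssim\sigma$ within $\sigma^4$ of $\ell_F$. The probability of a hit at such a time is $\lesssim\sigma$.

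Altogether $\widetilde P(\text{not clean})\le CM^{-2}+CM^k\sigma$ with an absolute $k$. Since $\sigma\le M^{-A/5}$, a large $A$ gives \eqref{eq:clean}.
\end{proof}

\section{Kinetic limit of the Markov process}\label{sec:markov}

From now on $b(s)=\lambda|s|$ in Case I and $b(s)=\lambda\max(s,0)$ in Case II. A probability density $f_0$ on $\R^6$ is \emph{admissible} if
$$\int f_0\,\big(|z|^2+|\log f_0|\big)\,dz<\infty .$$
We denote by $\|\cdot\|$ the norm of $L^1(\R^6)$ and by $\gamma$ the standard Gaussian density on $\R^6$. The distance $d(\mu,\mu')$ is the supremum of $\langle\mu-\mu',\varphi\rangle$ over the $1$-Lipschitz functions with $|\varphi|\le1$. The empirical measure of the particles is
$$\mu^N_t=\frac1N\sum_{i=1}^N\delta_{z_i(t)} .$$

\subsection{Solutions and uniqueness}

Write the right-hand side of \eqref{eq:enskog} as $Q(f,f)$, where $Q=Q^+-Q^-$ is bilinear and its first argument is the factor evaluated at $x$. Thus $Q^-(f,h)=f\,Lh$, with $Lh(x,v)=\int b\,h(x+a\omega,v_1)\,dv_1d\omega$. Set
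$$f^\#(t,x,v)=f(t,x+tv,v),\qquad\bar f_t(z)=\sup_{s\le t}|f^\#(s,z)| .$$
The norm $\|\bar f_t\|$ is the one used by Arkeryd \cite{Ark}. A \emph{solution} on $[0,T]$ is a function $f\ge0$ such that $Q^\pm(f,f)\in L^1([0,T]\times\R^6)$, $\int|v|^2f(T)\,dz<\infty$ and, for almost every $z$,
$$f^\#(t,z)=f_0(z)+\int_0^tQ(f,f)^\#(s,z)\,ds,\qquad0\le t\le T.$$
In particular $\|\bar f_T\|<\infty$.

For $z,z_1\in\R^6$, let $\mathcal C_t(z,z_1)$ be the set of times $s\in[0,t]$ at which $|x-x_1+s(v-v_1)|=a$. If $v\ne v_1$ it has at most two elements. At such a time, let $\omega=(x_1-x+s(v_1-v))/a$ and
$$\beta_s=\frac{b((v-v_1)\cdot\omega)}{a^2|(v-v_1)\cdot\omega|}\le\beta:=\frac\lambda{a^2}.$$
The map $(s,\omega)\mapsto x_1=x+s(v-v_1)+a\omega$ has Jacobian $a^2|(v-v_1)\cdot\omega|$. So, for $h\ge0$,
\begin{equation}\label{eq:depth}
\int_0^t(Lh)^\#(s,z)\,ds=\int dz_1\sum_{s\in\mathcal C_t(z,z_1)}\beta_s\,h^\#(s,z_1)\le2\beta\|\bar h_t\| .
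\end{equation}
For $f,h\ge0$, both $Q^\pm(f,h)$ have the same integral over $[0,t]\times\R^6$. We call it $I_t(f,h)$. It is symmetric in $f$ and $h$, and $I_t(f,h)\le2\beta\|\bar f_t\|\,\|\bar h_t\|$.

For two particles at $(x,v)$ and $(x_1,v_1)$ at time $s$, put
$$\Delta_s\varphi=\varphi(x-sv',v')+\varphi(x_1-sv_1',v_1')-\varphi(x-sv,v)-\varphi(x_1-sv_1,v_1),$$
where $\omega=(x_1-x)/|x_1-x|$ in \eqref{eq:coll}. The same change of variables gives the weak form
\begin{equation}\label{eq:weak}
\int_0^t\langle Q(f,f)^\#,\varphi\rangle\,ds=\frac12\int dz\,dz_1\sum_{s\in\mathcal C_t(z,z_1)}\beta_s\,\Delta_s\varphi\;f^\#(s,z)f^\#(s,z_1),
\end{equation}
in which $\Delta_s\varphi$ is evaluated along the free motions issued from $z$ and $z_1$.

Uniqueness for large data with all velocity moments finite goes back to \cite{Ark}. We need it in the class just defined, and we include a short proof. The weighted estimate in it is the classical one of Di Blasio \cite{DiB}.

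\begin{proposition}\label{prop:unique}
There is at most one solution on $[0,T]$ with a given datum. With $\Lambda=2\beta\|\bar f_T\|$, it satisfies
\begin{equation}\label{eq:escape}
f^\#(s,z)\le e^{\Lambda}f^\#(t,z),\qquad0\le s\le t\le T .
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{eq:escape} follows from $\partial_tf^\#\ge-(Lf)^\#f^\#$ and \eqref{eq:depth}. Put $w=1+|v|^2$. Taking $t=T$ in \eqref{eq:escape}, we find that $w\bar f_T\in L^1$, which makes all the integrals below finite.

Let $f,\tilde f$ be two solutions, $h=f-\tilde f$, $f_*=(f+\tilde f)/2$ and $G=wf_*$. Then $\partial_th^\#=(Q(h,f_*)+Q(f_*,h))^\#$, and so $\|\bar h_t\|\le4I_t(|h|,G)$. Moreover
$$\partial_t|h^\#|\le\big(Q^+(|h|,f_*)+Q^+(f_*,|h|)-|h|\,Lf_*+f_*\,L|h|\big)^\# .$$
Integrate this against $w$. Since $w(v')+w(v_1')-w(v)+w(v_1)=2w(v_1)$, we obtain $\|wh(t)\|\le2I_t(|h|,G)$.

Split $G=G_1+G_2$, where $G_1^\#$ is the restriction of $G^\#$ to $\{|z|\le H,\ \bar G_T(z)\le H\}$. Choose $H$ so large that $\sup_{s\le T}G_2^\#(s)$ has norm at most $1/(24\beta)$. Then $LG_1\le C_Hw$, and
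$$I_t(|h|,G)\le C_H\int_0^t\|wh(s)\|\,ds+\tfrac1{12}\|\bar h_t\| .$$
The bounded function $Y(t)=\|\bar h_t\|+\|wh(t)\|$ therefore satisfies $Y(t)\le12C_H\int_0^tY\,ds$. Hence $Y=0$.
\end{proof}

\subsection{Counting the encounters}

Fix $T$ and an admissible $f_0$, and let $\delta=\delta_N\le N^{-3}$ be arbitrary. The symbol $C_T$ may now also depend on $f_0$. For a large constant $E$, the event
$$\sum_i|z_i(0)|^2\le EN,\qquad\sum_i\log f_0(z_i(0))\le EN$$
has $f_0^{\otimes N}$-probability tending to one. In the rest of this section the Markov process starts from $f_0^{\otimes N}$ conditioned on this event. Then $\sum|v_i(t)|^2\le EN$ and $\sum|z_i(t)|^2\le C_TN$ for $t\le T$.

\begin{lemma}\label{lem:density}
There is $K$ such that, for $t\le T$, the law of $\bz(t)$ is at most $e^{KN}\gamma^{\otimes N}$. Moreover, for every $\varepsilon>0$ there is $r>0$ such that, for each $t\le T$ and all large $N$, with probability at least $1-e^{-N}$,
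\begin{equation}\label{eq:shell}
\#\big\{j:\ \big||x_j(t)-y|-a\big|\le3r\big\}\le\varepsilon N\qquad\text{for all }y\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
We first find a stationary density $e^{W(\mathbf x)}$ with $|W|\le CN$. In Case I we take $W=0$, since each reflection is an involution preserving the volume and $|g\cdot n|$. In Case II the passages are rotations around $n$ by a random angle, and they leave invariant any density independent of the velocities. For such a density, the gain minus the loss due to reflections is
$$\frac12\,e^W\sum_{i\ne j}v_{ij}\cdot\int\kappa(x_{ij},n)\,n\,dn .$$
By rotation invariance $\int\kappa(x,n)\,n\,dn=\nabla\Phi(x)$, where $\Phi$ is radial and vanishes at infinity. Also $|\Phi|\le\int\chi\,dr\le C/N$. The expression above equals the transport term $\sum v_i\cdot\nabla_{x_i}e^W$ if we choose $W=\frac12\sum_{i\ne j}\Phi(x_{ij})$.

On the invariant set $\sum|v_i|^2\le EN$ the rates are bounded, so the forward equation is solved by its Duhamel series and preserves order. The initial density is at most $2e^{EN}$. Comparison with a multiple of $e^W$ bounds the density at time $t$ by $2e^{(E+C)N}$. Its support lies in $|\bz|^2\le C_TN$, and the first assertion follows.

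Given $\alpha>0$, for small $r$ each shell in \eqref{eq:shell} is contained in a member of a fixed finite family of sets of Gaussian measure at most $\alpha$. Indeed, we can use the exterior of a large ball, together with slightly thicker shells centered on a finite $r$-net of a larger ball. So \eqref{eq:shell} fails with probability at most $C_{\alpha,r}\,e^{KN}2^N\alpha^{\varepsilon N}$. It remains to take $\alpha$ small.
\end{proof}

Divide $[0,T]$ into intervals $I=[t_I,t_I+\tau]$, with $\tau=2^{-l}T$. Let $J_I$ be the number of hits in $I$, and let $J=\sum_IJ_I$. Define
$$h_{ij}(I)=N\int_I\chi(|x_{ij}|)\,|v_{ij}\cdot\hat x_{ij}|\,dt .$$
This is a smoothed count of the crossings of the sphere $|x_{ij}|=a$. Let $h^0_{ij}(I)$ be the same integral along the free motion issued from $\bz(t_I)$. On a straight piece of the relative path, $|x_{ij}|$ has at most two intervals of monotonicity. So by \eqref{eq:kappa} each straight piece contributes at most $C$.

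Call particle $i$ \emph{fast} in $I$ if the length $L_i$ of its path during $I$ is at least $r$. Call it \emph{disturbed} if it is fast or takes part in a hit during $I$.

\begin{lemma}\label{lem:count}
Let $\varepsilon\le1$, $E\tau^2\le\varepsilon r^2$ and $N\ge2/r$. If \eqref{eq:shell} holds at time $t_I$, then
\begin{align}
\sum_{i\ne j}h_{ij}(I)&\le C\varepsilon N(N+J_I),\label{eq:count1}\\
\sum_{i\text{ or }j\text{ disturbed}}\big(h_{ij}(I)+h^0_{ij}(I)\big)&\le CN\big(\varepsilon J_I+EN\tau^2/r^2\big).\label{eq:count2}
\end{align}
\end{lemma}

\begin{proof}
Put $S=EN\tau^2/r^2\le\varepsilon N$. The \emph{marks} of particle $i$ are the time $t_I$, the times of its hits in $I$, and the times at which the length it has travelled since $t_I$ reaches a positive multiple of $r$. Since $\sum L_i^2\le EN\tau^2$, there are at most $S$ marks of the last kind and at most $S$ fast particles. So there are at most $N+2J_I+S$ marks in all. At most $2(2J_I+S)$ of them belong to disturbed particles.

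For each pair $(i,j)$, cut $I$ at the marks of $i$ and of $j$. The relative path is straight on each piece. Assign the piece to a mark at its left end. For the first piece, choose the mark of a disturbed particle if the pair contains one.

Consider a piece with nonzero contribution, assigned to a mark $s$ of particle $i$. During the piece, $x_i$ stays within $r$ of $x_i(s)$, and at some moment $||x_{ij}|-a|\le r$. Therefore either $j$ is fast, or
$$\big||x_j(t_I)-x_i(s)|-a\big|\le3r .$$
By \eqref{eq:shell}, at most $2\varepsilon N$ partners $j$ are possible for this mark. Summing over the marks proves \eqref{eq:count1}. If a pair contains a disturbed particle, all its pieces are assigned to marks of disturbed particles. This proves the part of \eqref{eq:count2} concerning $h_{ij}$.

At most $S$ particles have $\tau|v_i(t_I)|\ge r$, and the pairs containing one of them contribute at most $CNS$ to the sum of the $h^0_{ij}$. Among the other particles, each of the at most $2J_I+S$ disturbed ones has at most $\varepsilon N$ partners with $h^0_{ij}\ne0$, again by \eqref{eq:shell}.
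\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:limit}
For every admissible $f_0$, equation \eqref{eq:enskog} has a unique global solution $f$, and $\int|z|^2f(t)\,dz$ is locally bounded. For any $\delta_N\le N^{-3}$ and any $T$, the Markov process started from $f_0^{\otimes N}$ satisfies
$$\sup_{t\le T}d\big(\mu^N_t,f(t)\big)\longrightarrow0\qquad\text{in probability.}$$
\end{proposition}

\begin{proof}
\emph{Step 1: the number of hits.}
By \eqref{eq:kappa} and the energy bound, $R\le C_TN^2$ and
\begin{equation}\label{eq:tilt}
\sum_{i\ne j}\int\kappa(x_{ij},n)\,|v_{ij}\cdot(n-\hat x_{ij})|\,dn\le C_T .
\end{equation}
Hence $\int_IR\,dt$ differs from $N^{-1}\sum h_{ij}(I)$ by at most $C_T$. Take $\varepsilon$ small, $r$ from Lemma \ref{lem:density}, and $\tau$ as in Lemma \ref{lem:count}. Then \eqref{eq:count1} gives $\E J_I\le C\varepsilon(N+\E J_I)+C_T$. The expectation is finite, so the term $C\varepsilon\,\E J_I$ can be absorbed. Summing over $I$ for one such $\varepsilon$, we get
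\begin{equation}\label{eq:J}
\E J\le C_TN .
\end{equation}
The number of hits up to time $t$, minus $\int_0^tR\,ds$, is a martingale. By \eqref{eq:J} and Doob's inequality its supremum is $O(\sqrt N)$ in probability. Using \eqref{eq:count1} once more, we find that for every small $\varepsilon$ and every sufficiently small $\tau$,
\begin{equation}\label{eq:JI}
\max_IJ_I\le C\varepsilon N\qquad\text{with probability tending to one.}
\end{equation}

\smallskip
\emph{Step 2: a discrete equation.}
Let $\mu_t^\#$ be the empirical measure of the points $z_i^\#(t)=(x_i(t)-tv_i(t),v_i(t))$. It changes only at hits, each time by at most $4/N$ in total variation. Fix $\varphi\in C_c^1(\R^6)$. By \eqref{eq:J}, $\langle\mu_t^\#-\mu_0^\#,\varphi\rangle$ differs from its compensator by a martingale of variance $O(1/N)$.

We simplify the compensator. The speeds are $O(\sqrt N)$. So a passage changes $\langle\mu_t^\#,\varphi\rangle$ by $O(\delta\sqrt N/N)$, and replacing $n$ by $\hat x_{ij}$ in a reflection changes its effect by $O(N^{-3/2}/N)$. By \eqref{eq:tilt} we may also replace $n$ by $\hat x_{ij}$ in the rates. With an error tending to zero in $L^1$, we obtain
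\begin{equation}\label{eq:comp}
\langle\mu_t^\#-\mu_0^\#,\varphi\rangle=\frac1{N^2}\sum_{i\ne j}\int_0^tN\chi(|x_{ij}|)\,|v_{ij}\cdot\hat x_{ij}|\;\tilde\beta\,\Delta_s\varphi\,ds+o(1).
\end{equation}
Here $\tilde\beta=1$ in Case I and $\tilde\beta=\frac12\mathbf 1\{v_{ij}\cdot\hat x_{ij}<0\}$ in Case II. In both cases $\lambda_0\tilde\beta=\beta_s/2$ at a crossing of the sphere.

Let $\Psi_I^N(z,z_1)$ be the integral over $I$ of the integrand of \eqref{eq:comp}, computed along the free motions issued from $z$ and $z_1$ at time $0$. These functions are uniformly bounded, and they vanish for $z=z_1$. If neither $i$ nor $j$ is disturbed, the contribution of $(i,j)$ and $I$ to \eqref{eq:comp} is exactly $N^{-2}\Psi^N_I(z_i^\#(t_I),z_j^\#(t_I))$. The other pairs are controlled by \eqref{eq:count2} and \eqref{eq:J}. Therefore, if $t$ is a multiple of $\tau$,
\begin{multline}\label{eq:discrete}
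\limsup_{N\to\infty}\E\Big|\langle\mu_t^\#-\mu_0^\#,\varphi\rangle-\sum_{I\subset[0,t]}\langle\mu^\#_{t_I}\otimes\mu^\#_{t_I},\Psi_I^N\rangle\Big|\\
\le C_T\|\varphi\|_\infty\big(\varepsilon+\tau/r^2\big).
\end{multline}

Exclude the pairs $(z,z_1)$ whose free motions are at distance $a$ at an endpoint of $I$, and those with $|(x-x_1)\wedge(v-v_1)|=a|v-v_1|$. They form a closed null set. Outside it the crossings are transversal, and $N\chi(r)\,dr$ tends to $\lambda_0$ times the Dirac mass at $a$. Hence $\Psi^N_I$ converges locally uniformly there to
$$\Psi_I(z,z_1)=\frac12\sum_{s\in\mathcal C_T(z,z_1)\cap I}\beta_s\,\Delta_s\varphi .$$

\smallskip
\emph{Step 3: identification of the limit.}
Let $\mathcal D$ be the set of dyadic multiples of $T$ in $[0,T]$. The family $((\mu_t^\#)_{t\in\mathcal D},J/N)$ is tight. Let $((F_t)_{t\in\mathcal D},\mathcal J)$ be a limit in law along a subsequence. By Skorokhod's theorem we may assume that the convergence is almost sure. Then $F_0=f_0$, $\mathcal J<\infty$ and $\int|z|^2dF_t\le C_T$.

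We use the upper bound in Sanov's theorem. It states that, under $\gamma^{\otimes N}$, the empirical measure lies in a closed set with probability at most $e^{-N(H-o(1))}$, where $H$ is the infimum over that set of the relative entropy with respect to $\gamma$. Together with Lemma \ref{lem:density}, it shows that every limit of $\mu_t^N$ has relative entropy at most $K+1$, almost surely. So each $F_t$ has a density, which we denote by the same letter.

By lower semicontinuity, $\sum_I\|F_{t_I+\tau}-F_{t_I}\|\le4\mathcal J$ for every $\tau$. By monotone convergence, the variation $V(z)$ of $t\mapsto F_t(z)$ on $\mathcal D$ is integrable. Thus, for almost every $z$, the left limit
$$f^\#(s,z)=\lim_{\mathcal D\ni t\uparrow s}F_t(z)$$
exists for all $s\in(0,T]$ and is at most $f_0(z)+V(z)$. By \eqref{eq:depth}, the corresponding $f$ has $Q^\pm(f,f)\in L^1([0,T]\times\R^6)$.

Since the $F_t$ are absolutely continuous, we can pass to the limit in \eqref{eq:discrete} and obtain
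$$\E\Big|\langle F_t-f_0,\varphi\rangle-\sum_{I\subset[0,t]}\langle F_{t_I}\otimes F_{t_I},\Psi_I\rangle\Big|\le C_T\|\varphi\|_\infty\big(\varepsilon+\tau/r^2\big).$$
For almost every $(z,z_1)$ the crossing times are not in $\mathcal D$. So, by dominated convergence, the sum tends to the right-hand side of \eqref{eq:weak} as $\tau\to0$. We let $\tau\to0$ and then $\varepsilon\to0$, using Fatou's lemma. Taking a countable dense family of $\varphi$, we conclude that almost surely
$$F_t=f_0+\int_0^tQ(f,f)^\#\,ds,\qquad t\in\mathcal D .$$
For almost every $z$ the right-hand side is continuous in $t$, so it equals $f^\#(t,z)$. Hence $f$ is a solution on $[0,T]$ with bounded second moment.

By Proposition \ref{prop:unique}, $f$ is not random and does not depend on the subsequence or on $T$. So $\mu_t^\#\to f^\#(t)$ in probability for each $t\in\mathcal D$. The convergence is uniform in $t\le T$, by \eqref{eq:JI} and the continuity of $f^\#$ in $L^1$. Finally, the maps $(x,v)\mapsto(x+tv,v)$ are uniformly Lipschitz for $t\le T$, and the initial conditioning was on an event of probability tending to one.
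\end{proof}

\section{Derivation of the Enskog equations}\label{sec:main}

\subsection{Main result}

We return to the deterministic dynamics. Let $A$ be the constant of Proposition \ref{prop:compare}. Given an admissible $f_0$, choose the radius of the mirrors as
\begin{equation}\label{eq:scale}
\delta_N=M_N^{-A},\qquad\text{where}\quad M_N\ge N,\quad N\int_{\{f_0>M_N\}}f_0\,dz\to0 .
\end{equation}
Any $\delta_N\le N^{-A}$ will do if $f_0$ is bounded. Any $\delta_N\le e^{-AN}$ will do for all admissible data, because $f_0\log f_0$ is integrable. Let $\xi_N$ be the corresponding sieves, with an arbitrary joint law.

\begin{theorem}\label{th:main}
Let $a,\lambda>0$, let $f_0$ be admissible, and assume \eqref{eq:scale}. Let $f$ be the global solution with datum $f_0$ of the symmetrized Enskog equation in Case I, and of the Boltzmann--Enskog equation in Case II. Then, for almost every sequence $(\xi_N)$, the deterministic dynamics in the sieve $\xi_N$ satisfies, for all $T>0$ and $\varepsilon>0$,
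$$f_0^{\otimes N}\Big\{\bz(0)\;\Big|\;\bz(\cdot)\text{ is regular on }[0,T],\ \ \sup_{t\le T}d\big(\mu_t^N,f(t)\big)\le\varepsilon\Big\}\longrightarrow1 .$$
\end{theorem}

\begin{proof}
It suffices to consider integer values of $T$ and $1/\varepsilon$. Let $f_0^N$ be the normalized restriction of $f_0$ to $\{f_0\le M_N,\ |z|\le M_N\}$. By \eqref{eq:scale} and the bound on the second moment, $N\|f_0^N-f_0\|\to0$. Hence the total variation distance between $(f_0^N)^{\otimes N}$ and $f_0^{\otimes N}$ tends to zero, and we may start both dynamics from the former measure. For large $N$ we have $f_0^N\le2M_N$.

Let $B_N$ be the set of trajectories with $\sup_{t\le T}d(\mu_t^N,f(t))\le\varepsilon$. Proposition \ref{prop:limit} gives $\widetilde P(B_N)\to1$. Proposition \ref{prop:compare} gives
$$\sum_N\E\big|P_{\xi_N}(B_N)-\widetilde P(B_N)\big|^2<\infty .$$
Therefore $P_{\xi_N}(B_N)\to1$ almost surely.
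\end{proof}

\begin{remark}
The dynamics is symmetric in the labels. So the theorem is equivalent to the propagation of chaos at the level of weak convergence: in particular, for each $j$ and $t$, the law of $j$ particles converges weakly to $f(t)^{\otimes j}$.
\end{remark}

In Case I the mirrors can be replaced by a smooth potential, and the choice can be made once for all reasonably regular data.

\begin{corollary}\label{cor:smooth}
Given $a,\lambda>0$, there are even potentials $U_N\in C_c^\infty(\R^3)$, $U_N\ge0$, supported in $||x|-a|\le2/N$, with the following property. Let $f_0$ be any probability density of bounded variation with finite second moment, and let $f$ be the corresponding solution of the symmetrized Enskog equation. Let the particles evolve by Newton's equations
$$\dot x_i=v_i,\qquad\dot v_i=-\sum_{j\ne i}\nabla U_N(x_i-x_j),$$
with initial law $f_0^{\otimes N}$. Then $\sup_{t\le T}d(\mu^N_t,f(t))\to0$ in probability, for every $T$.
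\end{corollary}

\begin{proof}
Such data belong to $L^{6/5}$, so they are admissible. The set $\mathcal K_N$ of probability densities whose second moment and total variation are at most $N$ is precompact in $L^1$. Choose a finite $N^{-2}$-net $\mathcal G_N$ for it, made of bounded probability densities with compact support.

Enumerate the triples $(T,l,\pi)$, where $T$ and $l$ are positive integers and $\pi$ ranges over a countable dense set of continuous curves of probability measures on $[0,T]$. Let $B_k$ be the event $\sup_{t\le T}d(\mu_t^N,\pi_t)\le1/l$ associated with the $k$-th triple. Fix $N$ and apply Proposition \ref{prop:compare} with a very large $M$ and $\delta_N=M^{-A}$. We find one sieve $\xi$ such that
$$|P_\xi(B_k)-\widetilde P(B_k)|\le1/N\qquad\text{for all }k\le N\text{ and all data in }\mathcal G_N .$$

We now smooth this sieve. Let $\psi(s)=e^{-1/(1-s^2)}$ for $|s|<1$, and $\psi=0$ elsewhere. Let $0\le\psi_h\le1$ be smooth, equal to $1$ on $[0,\delta_N-h]$ and to $0$ beyond $\delta_N$. Set
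$$V_\zeta(x)=\frac1h\,\psi\Big(\frac{(x-y)\cdot n}h\Big)\,\psi_h\big(|(x-y)\wedge n|\big),\qquad U(x)=\sum_{\zeta\in\xi}\big(V_\zeta(x)+V_\zeta(-x)\big).$$
Consider a regular trajectory of the billiard, and let $h\to0$. Near each hit only one term of the potential acts, on one pair, and its force is parallel to $n$. The height of the barrier diverges and $\psi$ is convex near $\pm1$. So the normal relative velocity is exactly reversed, in a time $O(h)$.

By induction on the hits, the smooth trajectory with the same initial configuration converges uniformly to that of the billiard, except for the velocities of the two particles involved near each hit. For small $h$ the two empirical measures thus stay within distance $5/N$. We fix $h$ so that this fails on regular trajectories with probability at most $1/N$, for the finitely many data and times under consideration. This defines $U_N$.

For large $N$, the datum $f_0$ belongs to $\mathcal K_N$. So $f_0^{\otimes N}$ is within $1/N$, in total variation, of the product measure built on an element of $\mathcal G_N$. Given $T$ and $l$, choose $\pi$ uniformly within $1/(2l)$ of $f$. For this triple $\widetilde P(B_k)\to1$, by Proposition \ref{prop:limit}. Hence Newton's equations satisfy $\sup_{t\le T}d(\mu_t^N,f(t))\le2/l+5/N$ with probability tending to one.
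\end{proof}

\subsection{Reversibility vs.\ conservation of volume}

In Case II a passage doubles or halves the phase volume. It is natural to ask whether a better construction could give the Boltzmann--Enskog equation from a Hamiltonian system of the same particles. It cannot. The reason is that the Lyapunov functional of this equation contains a potential term besides $\int f\log f$ \cite{Res,AC90}, so that $\int f\log f$ alone may increase. We make this precise for Gaussian data, by means of the functional $\int|x-tv|^2f$, whose monotonicity is classical for hard spheres \cite{Ill}. Write $\mu[\bz]$ for the empirical measure of $\bz$, and $|B|$ for the Lebesgue measure of $B$.

\begin{theorem}\label{th:nogo}
Let $f$ be the solution of the Boltzmann--Enskog equation with datum $\gamma$, and let $t,K>0$. There is $\varepsilon>0$ such that the following holds for all large $N$. If $\mathrm T$ is any measurable map from a subset of $\R^{6N}$ to $\R^{6N}$ with $|\mathrm T^{-1}B|\le|B|$ for all Borel sets $B$, then
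$$\gamma^{\otimes N}\Big\{\bz\;\Big|\;|\mathrm T\bz|^2\le KN,\ \ d\big(\mu[\mathrm T\bz],f(t)\big)\le\varepsilon\Big\}\le e^{-\varepsilon N}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:limit} and \eqref{eq:escape}, $|z|^2\bar f_t$ is integrable. By \eqref{eq:depth}, the loss term is then integrable against $|z|^2$, and by the equation so is the gain term. We may therefore take $\varphi=|z|^2$ in \eqref{eq:weak}. At a crossing, \eqref{eq:coll} gives
$$\Delta_s\varphi=-2sa\,(v-v_1)\cdot\omega,$$
which is negative wherever $s>0$ and $b\ne0$. Also $f^\#(s)\ge e^{-\Lambda}\gamma>0$. Since $\int|z|^2\gamma\,dz=6$, it follows that
$$\frac12\int|z|^2f^\#(t,z)\,dz=3-4\alpha\qquad\text{for some }\alpha>0 .$$

Apply the volume-preserving map $(x,v)\mapsto(x-tv,v)$ to each particle of $\mathrm T\bz$, and call the result $(y_1,\dots,y_N)$. On the event considered, $\sum|y_i|^2\le K'N$ with $K'=(1+t)^2K$. Define
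$$\psi(y)=\min\big(|y|^2/2,\,H\big)+\frac\alpha{K'}|y|^2 .$$
By dominated convergence we can fix $H$ so large that $\int e^{-\psi}dy\le(2\pi)^3$. The first term of $\psi$ is bounded and Lipschitz. So, for small $\varepsilon$, its empirical mean on our event is at most $3-3\alpha$, and $\sum\psi(y_i)\le(3-2\alpha)N$. By Chebyshev's inequality and the hypothesis on $\mathrm T$, the event has Lebesgue measure at most $(2\pi)^{3N}e^{(3-2\alpha)N}$.

Where $|\bz|^2/2\ge(3-\alpha)N$, the density $\gamma^{\otimes N}$ is at most $(2\pi)^{-3N}e^{-(3-\alpha)N}$. This part of the event therefore has probability at most $e^{-\alpha N}$. The remaining part has exponentially small probability by Cram\'er's theorem. Decreasing $\varepsilon$ completes the proof.
\end{proof}

\begin{remark}
By Liouville's theorem, this applies to Newton's equations with any potential, even a many-body and $N$-dependent one, provided that the kinetic energy stays of order $N$. The bound is exponentially small. So the conclusion persists if the initial law is conditioned on an event of probability $e^{-o(N)}$.
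\end{remark}

\subsection{Conclusions}

Equations of Enskog type are kinetic limits of deterministic reversible dynamics, for all times and for large data. The symmetrized equation follows from Newton's laws with a pair potential. The Boltzmann--Enskog equation follows from a reversible dynamics, but from no volume-preserving one in the sense of Theorem \ref{th:nogo}. The difference is visible in the proof of Lemma \ref{lem:density}. In Case II the stationary density gives each overlapping pair a weight close to $e^{-\lambda/(Na^2)}$, and this weight corresponds to the potential term of the Lyapunov functional.

Our argument needs so many mirrors that none is used twice, and it gives no rate of convergence. We expect the same limits for much coarser sieves, in which each mirror is used many times. A proof in that regime would have to draw its randomness from the initial data, as in \cite{Lan,DHM}.

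\end{document}
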